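\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,array,enumitem,titlesec}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GZn}{G^{(\Z^n)}}
\newcommand{\GNn}{G^{(\N^n)}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\li}[1]{{}^{#1}}

\begin{document}

\title{A short proof that Subgroup Membership is decidable\\ in finite-wreath-$\Z^n$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
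\maketitle

\begin{abstract}
We give a short proof of Dong's theorem that Subgroup Membership is uniformly decidable in $G\wr\Z^n$ for finite $G$.
We order $\Z^n$ outwards from the origin and let the given subgroup act on its lamp configurations by conjugation.
A single Buchberger-type test in a finite cube then suffices, with no need for nested subgroups, saturation, variable elimination or induction on $n$.
Apart from linear algebra over $\Z$, the only outside result used is Dickson's lemma.
The same argument recovers Dong's algorithms for shift-stable subgroups of $\GNn$.
\end{abstract}

\section{Introduction}

\subsection{Subgroup Membership and earlier work}
The \emph{Subgroup Membership} problem for a group asks, on input $h_1,\ldots,h_k,h$, whether $h$ lies in the subgroup $\gen{h_1,\ldots,h_k}$.
Mikhailova~\cite{Mik} proved it undecidable in a direct product of two non-abelian free groups.
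Romanovskii~\cite{Rom} proved it decidable in finitely generated metabelian groups, by means of modules over polynomial rings.
His result covers the wreath products $G\wr\Z^n$ with $G$ finite and abelian.

For non-abelian finite $G$ there is no such module to work with.
Lohrey, Steinberg and Zetzsche~\cite{LSZ} settled the case $n=1$ by solving the more general \emph{Rational Subset Membership} problem.
That problem is undecidable for $n\geq2$ and non-trivial $G$, as shown by Lohrey and Steinberg~\cite{LS}.
Subgroup Membership for all $n$ was recently solved by Dong~\cite{Dong}, whose proof is, to our knowledge, the only one so far.
The purpose of this paper is to give a simpler one.

\subsection{Wreath products and the main theorem}
Let $G$ be a finite group with neutral element $e$.
Following~\cite{Dong}, we call a map $f\colon\Z^n\to G$ a \emph{tile} if its support $\supp(f)\coloneqq\{\alpha\mid f(\alpha)\neq e\}$ is finite.
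Tiles are multiplied pointwise and form a group $\GZn$.
The \emph{shift} of $f$ by $\alpha\in\Z^n$ is the tile $\li{\alpha}f\colon\beta\mapsto f(\beta-\alpha)$.
The wreath product $G\wr\Z^n$ is the set $\GZn\times\Z^n$ with the law
\[
(f,\alpha)(g,\beta)=(f\cdot\li{\alpha}g,\ \alpha+\beta).
\]
We write $\pi(f,\alpha)\coloneqq\alpha$ and identify a tile $f$ with $(f,0)$.
In Sections~\ref{sec:prelim}--\ref{sec:membership} we prove:

\begin{theorem}[{Dong~\cite[Theorem~1.2]{Dong}}]\label{thm:main}
There is an algorithm that takes a finite group $G$, a number $n\in\N$ and elements $h_1,\ldots,h_k,h\in G\wr\Z^n$, and decides whether $h\in\gen{h_1,\ldots,h_k}$.
\end{theorem}

After a routine reduction, the subgroup $H=\gen{h_1,\ldots,h_k}$ satisfies $\pi(H)=\Z^n$, and the task is to decide membership in $K=H\cap\GZn$.
Two things obstruct the method of Gr\"obner bases: $K$ need not be closed under shifts, and no well-order of $\Z^n$, $n\geq1$, is invariant under translation.
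Dong overcomes them by a chain of reductions that ends in subgroups of $\GNn$, where both obstructions are absent.

We stay inside $K$.
In place of shifts we use conjugation by $H$, which preserves $K$ and moves supports exactly as shifts do.
In place of a monomial order we use the $\ell^1$-norm, for which the leading point of a tile remains its leading point when the tile is moved away from the origin.
These two substitutions remove the chain of reductions; see Table~\ref{tbl:compare}.

\begin{table}[ht]
\centering
\begin{tabular}{|>{\raggedright\arraybackslash}m{3.7cm}|>{\raggedright\arraybackslash}m{6.3cm}|>{\raggedright\arraybackslash}m{4.7cm}|}
\hline
Issue & In~\cite{Dong} & In this paper\\
\hline\hline
$K$ is not closed under shifts & Reidemeister--Schreier rewriting, nested subgroups, variable elimination, induction on $n$ (Sections~3.4, 3.5, 4) & conjugates, found by a finite graph search (Lemma~\ref{lem:conjugates})\\
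\hline
negative coordinates & homogenization and saturation (Section~3.3) & the triangle inequality (Lemma~\ref{lem:order})\\
\hline
existence of a basis & monomial stable subgroups and lead-reduction (Section~3.1) & counting cosets (Lemma~\ref{lem:exists})\\
\hline
recognizing a basis & S-tiles (Section~3.2) & a product of two normal subgroups (Theorem~\ref{thm:criterion})\\
\hline
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}. Both use Dickson's lemma.}\label{tbl:compare}
\end{table}

Several ingredients are borrowed.
The plan of combining Dickson's lemma with a test on cancelling leading terms is Buchberger's~\cite{Buch,CLO}.
Its use for tiles, and the insight that the test must involve conjugates, are due to Dong~\cite[Theorem~3.8]{Dong}, as is the initial reduction (Lemma~\ref{lem:input} below).
Orders on $\Z^n$ that respect translation cone by cone were introduced for Laurent polynomials by Pauer and Unterkircher~\cite{PU}.
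Dong~\cite[Section~3.3]{Dong} mentions Gr\"obner bases for Laurent polynomials as an alternative to saturation, but does not pursue them.
Finally, our chain of subgroups is analogous to the stabilizer chain of Sims~\cite{Sims}.
We assume no result from~\cite{Dong}.

\subsection{Shift-stable subgroups}
The other theorem in the introduction of~\cite{Dong} concerns the group $\GNn$ of tiles supported in $\N^n$, where $0\in\N$.
A subgroup of $\GNn$ is \emph{shift-stable} if it is closed under shifts by $\N^n$, and a set \emph{generates} it if the $\N^n$-shifts of that set generate it as a group.
A \emph{monomial order} is a well-order of $\N^n$ preserved by translations.
The \emph{leading term} of a non-trivial tile keeps its value at the largest point of its support, and is $e$ elsewhere.
Let $\varepsilon_1,\ldots,\varepsilon_n$ be the unit vectors.

The following is not needed for Theorem~\ref{thm:main}. We obtain it in Section~\ref{sec:stable} as a by-product.

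\begin{theorem}[{Dong~\cite[Theorem~1.1]{Dong}}]\label{thm:stable}
Given a finite group $G$ and finitely many generators of a shift-stable subgroup $I\leq\GNn$, one can:
\begin{enumerate}[nosep,label=(\roman*)]
\item for any computable monomial order, compute a finite subset of $I$ whose leading terms generate the same shift-stable subgroup as the leading terms of all tiles in $I$;
\item decide membership in $I$;
\item compute finitely many generators of $I:\varepsilon_n^\infty\coloneqq\{f\in\GNn\mid\li{j\varepsilon_n}f\in I\text{ for some }j\in\N\}$;
\item for $d\geq1$, compute a finite set whose shifts by $\{0\}\times\N^{n-1}$ generate the group of tiles in $I$ supported in $[0,d-1]\times\N^{n-1}$.
\end{enumerate}
\end{theorem}

\section{Preliminaries: conjugation and two orders on $\Z^n$}\label{sec:prelim}

Throughout, $\gen{X}$ is the subgroup generated by $X$ in the ordinary sense, and intervals consist of integers.
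For a tile $f$ and an element $h=(g,\delta)$ of $G\wr\Z^n$, we have
\begin{equation}\label{eq:conj}
\li{h}f\coloneqq hfh^{-1}=g\cdot\li{\delta}f\cdot g^{-1},
\qquad\text{and hence}\qquad
\supp(\li{h}f)=\supp(f)+\pi(h).
\end{equation}

For $\alpha,\beta\in\Z^n$, write $\alpha\sqsubseteq\beta$ if for every $i$ we have $0\leq\alpha_i\leq\beta_i$ or $\beta_i\leq\alpha_i\leq0$.
Let $\rho_R\colon\Z^n\to[-R,R]^n$ be the map that replaces each coordinate by the nearest point of $[-R,R]$.
Then $\rho_R(\beta)\sqsubseteq\beta$.
The usual Dickson's lemma for $\N^n$, applied to each of the $2^n$ orthants, reads as follows.

\begin{lemma}[{Dickson's lemma~\cite[Chapter~2.4]{CLO}}]\label{lem:Dickson}
Every set $E\subseteq\Z^n$ has a finite subset $A$ such that each $\beta\in E$ satisfies $\alpha\sqsubseteq\beta$ for some $\alpha\in A$.
\end{lemma}

Let $|\alpha|\coloneqq|\alpha_1|+\cdots+|\alpha_n|$.
Write $\alpha\prec\beta$ if $|\alpha|<|\beta|$, or if $|\alpha|=|\beta|$ and $\alpha$ is lexicographically smaller than $\beta$.
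This is a well-order in which every point has finitely many predecessors.

\begin{lemma}\label{lem:order}
If $\gamma\prec\alpha$ and $\alpha\sqsubseteq\alpha+\delta$, then $\gamma+\delta\prec\alpha+\delta$.
\end{lemma}
\begin{proof}
We have $|\gamma+\delta|\leq|\gamma|+|\delta|\leq|\alpha|+|\delta|=|\alpha+\delta|$.
If equality holds throughout, then $|\gamma|=|\alpha|$, so $\gamma$ is lexicographically smaller than $\alpha$.
This remains true after adding $\delta$.
\end{proof}

The \emph{degree} $\deg f\in\Z^n$ of a non-trivial tile is the $\prec$-largest point of its support.
The trivial tile has degree $-\infty$, which precedes every point.
By~\eqref{eq:conj} and Lemma~\ref{lem:order}, whenever $\alpha\sqsubseteq\beta$ and $\pi(h)=\beta-\alpha$, we have
\begin{equation}\label{eq:outward}
\deg f=\alpha\implies\deg\li{h}f=\beta,
\qquad\qquad
\deg f\prec\alpha\implies\deg\li{h}f\prec\beta.
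\end{equation}
For a set $X$ of tiles, we denote by $X_\alpha$, $X_{\prec\alpha}$ and $X_{\preceq\alpha}$ the sets of its elements whose degree is respectively $=\alpha$, $\prec\alpha$ and $\preceq\alpha$.

\section{Standard bases for subgroups of $G\wr\Z^n$}\label{sec:basis}

In this section, $H$ is a subgroup of $G\wr\Z^n$ with $\pi(H)=\Z^n$, and $K\coloneqq H\cap\GZn$.
Given a finite set $B\subseteq K$, we always write
\[
S\coloneqq\{\li{h}b\mid h\in H,\ b\in B\}\subseteq K
\]
for its set of conjugates.
Section~\ref{subsec:exists} defines standard bases and shows that they exist.
Section~\ref{subsec:criterion} shows how to recognize one.

\subsection{Standard bases}\label{subsec:exists}
We want to express each tile of $K$ without using factors of larger degree than its own.

\begin{definition}[Standard basis]
A finite set $B\subseteq K$ is a \emph{standard basis} of $K$ if $K_{\preceq\alpha}=\gen{S_{\preceq\alpha}}$ for every $\alpha$.
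\end{definition}

A finite subset of $K$ that contains a standard basis is clearly one itself.

\begin{lemma}\label{lem:exists}
The group $K$ has a standard basis.
\end{lemma}
\begin{proof}
Evaluation at $\alpha$ is a homomorphism $K_{\preceq\alpha}\to G$ with kernel $K_{\prec\alpha}$.
Hence $Q_\alpha\coloneqq K_{\preceq\alpha}/K_{\prec\alpha}$ has at most $|G|$ elements.
Apply Lemma~\ref{lem:Dickson} to each of the finitely many level sets of $\alpha\mapsto|Q_\alpha|$.
We get a finite set $A$ such that for every $\beta$ there is $\alpha\in A$ with $\alpha\sqsubseteq\beta$ and $|Q_\alpha|=|Q_\beta|$.
Let $B$ consist of one representative of each coset in $Q_\alpha$, for each $\alpha\in A$.

Given $\beta$, take such an $\alpha$, and take $h\in H$ with $\pi(h)=\beta-\alpha$.
By~\eqref{eq:outward}, conjugation by $h$ induces an injective homomorphism $Q_\alpha\to Q_\beta$.
It is surjective since $|Q_\alpha|=|Q_\beta|$.
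Thus $K_{\preceq\beta}=S_{\preceq\beta}\cdot K_{\prec\beta}$, and induction on $\beta$ along $\prec$ gives $K_{\preceq\beta}=\gen{S_{\preceq\beta}}$.
\end{proof}

\subsection{Recognizing a standard basis}\label{subsec:criterion}
Fix a finite set $B\subseteq K$, and a number $r$ such that all tiles of $B$ are supported in $[-r,r]^n$.
We first show that, up to conjugation, every set $S_\beta$ already occurs in the cube $[-2r,2r]^n$.

\begin{lemma}\label{lem:cube}
Let $\beta\in\Z^n$ and $\alpha=\rho_{2r}(\beta)$, and let $h\in H$ satisfy $\pi(h)=\beta-\alpha$.
Then $S_\beta=\li{h}(S_\alpha)$.
\end{lemma}
\begin{proof}
The inclusion $\supseteq$ holds by~\eqref{eq:outward}.
For the converse, let $s\in S_\beta$ and put $\delta\coloneqq\beta-\alpha$.
The tile $s'\coloneqq h^{-1}sh$ belongs to $S$, and its support contains $\alpha$.
Its degree $\gamma$ therefore differs from $\alpha$ by at most $2r$ in each coordinate.
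If $\delta_i>0$, then $\alpha_i=2r$, so $\gamma_i\geq0$.
If $\delta_i<0$, then $\alpha_i=-2r$, so $\gamma_i\leq0$.
Hence $\gamma\sqsubseteq\gamma+\delta$, and~\eqref{eq:outward} gives $\beta=\deg\li{h}s'=\gamma+\delta$.
So $\gamma=\alpha$, that is, $s'\in S_\alpha$.
\end{proof}

The following is our form of Buchberger's criterion.
The role of S-polynomials is played by $\gen{S_\alpha}_{\prec\alpha}$, the products of tiles of $S_\alpha$ in which the values at $\alpha$ cancel.

\begin{theorem}\label{thm:criterion}
Suppose that $\gen{S}=K$.
Then $B$ is a standard basis if and only if
\begin{equation}\label{eq:test}
\gen{S_\alpha}_{\prec\alpha}\subseteq\gen{S_{\prec\alpha}}
\end{equation}
holds for every $\alpha\in[-2r,2r]^n$.
\end{theorem}
\begin{proof}
If $B$ is a standard basis, then $\gen{S_{\prec\alpha}}=K_{\prec\alpha}$, so~\eqref{eq:test} holds.
Conversely, assume~\eqref{eq:test} in the cube.
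\smallskip

\textbf{Step 1.} We show that~\eqref{eq:test} holds at every point $\beta$.
Take $\alpha$ and $h$ as in Lemma~\ref{lem:cube}.
By that lemma, any tile in $\gen{S_\beta}_{\prec\beta}$ equals $\li{h}w$ for some $w\in\gen{S_\alpha}$.
By~\eqref{eq:outward}, $w$ cannot have degree $\alpha$.
So $w\in\gen{S_{\prec\alpha}}$ by~\eqref{eq:test}, and then $\li{h}w\in\gen{S_{\prec\beta}}$ by~\eqref{eq:outward}.
\smallskip

\textbf{Step 2.} Let $f\in K$ be non-trivial, and let $\beta$ be the least point with $f\in\gen{S_{\preceq\beta}}$.
It suffices to show that $\deg f=\beta$.
Conjugation by $K$ preserves $S$ and does not change supports, so $\gen{S_\beta}$ and $\gen{S_{\prec\beta}}$ are normal in $K$.
We can therefore write
\[
f=wp,\qquad w\in\gen{S_\beta},\quad p\in\gen{S_{\prec\beta}}.
\]
If $\deg f\prec\beta$, then $w=fp^{-1}$ also has degree $\prec\beta$.
By Step~1, $w$ lies in $\gen{S_{\prec\beta}}$, and hence so does $f$.
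This contradicts the minimality of $\beta$.
\end{proof}

\section{Subgroup Membership in $G\wr\Z^n$}\label{sec:membership}

It remains to bring the input into the setting of Section~\ref{sec:basis}, and to check that the test~\eqref{eq:test} is effective.

\begin{lemma}[{compare~\cite[Lemma~4.1]{Dong}}]\label{lem:input}
In proving Theorem~\ref{thm:main}, we may assume that $h$ is a tile, and that the subgroup is given as $H=\gen{t_1,\ldots,t_n,f_1,\ldots,f_k}$, where $\pi(t_i)=\varepsilon_i$ and the $f_j$ are tiles.
\end{lemma}
\begin{proof}
Let $H=\gen{h_1,\ldots,h_k}$, and compute a basis of the lattice $L\coloneqq\pi(H)$.
If $\pi(h)\notin L$, the answer is no.
Otherwise, choose a finite set $C\subset\Z^n$ of points, distinct modulo $L$, such that the first components of $h_1,\ldots,h_k,h$ are supported in $C+L$.
The pairs $(f,\alpha)$ with $\supp(f)\subseteq C+L$ and $\alpha\in L$ form a group containing the input.
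Replacing $f$ by the map $\lambda\mapsto(f(c+\lambda))_{c\in C}$ identifies this group with $G^C\wr L$.
After renaming $G^C$ as $G$ and $L$ as $\Z^n$, we have $\pi(H)=\Z^n$.
Now find $t_i\in H$ with $\pi(t_i)=\varepsilon_i$, and multiply each of $h_1,\ldots,h_k,h$ by powers of the $t_i$ so that it becomes a tile.
\end{proof}

From now on $H$ has this form, and $T$ denotes the set of its given generators and their inverses.

\begin{lemma}\label{lem:conjugates}
Given a tile $b$ and $\gamma\in\Z^n$, one can compute the finite set $\{\li{h}b\mid h\in H,\ \pi(h)=\gamma\}$.
\end{lemma}
\begin{proof}
Consider the directed graph with vertices $[u;\alpha]$, where $u$ is a tile with the same support as $b$, and $\alpha\in\Z^n$ is called the position.
Each $t=(g,\tau)\in T$ gives an edge from $[u;\alpha]$ to $[u';\alpha+\tau]$, where $u'$ is defined by $\li{t}(\li{\alpha}u)=\li{\alpha+\tau}u'$.
The required set consists of the tiles $\li{\gamma}u$ such that $[u;\gamma]$ is reachable from $[b;0]$.

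Tiles with disjoint supports commute.
So by~\eqref{eq:conj} we have $u'=u$ unless $\alpha$ is in the finite set $\supp(g)-\supp(b)-\tau$.
Choose $R\geq1$ such that the open cube $(-R,R)^n$ contains $\gamma$ and contains these sets for all $t\in T$.

Take a path from $[b;0]$ to a vertex with position $\gamma$, and apply $\rho_R$ to all its positions.
This fixes the two ends of the path, as well as every edge that starts in the open cube.
Any other edge has the form $[u;\alpha]\to[u;\alpha+\tau]$, with both $\alpha$ and $\rho_R(\alpha)$ outside the open cube.
Since $\tau$ is $0$ or $\pm\varepsilon_i$, the point $\rho_R(\alpha+\tau)$ is either $\rho_R(\alpha)$ or $\rho_R(\alpha)+\tau$.
So this edge collapses to a vertex or is mapped to an edge.
It therefore suffices to search the finite subgraph with positions in $[-R,R]^n$.
\end{proof}

\begin{mainagain}
There is an algorithm that takes a finite group $G$, a number $n\in\N$ and elements $h_1,\ldots,h_k,h\in G\wr\Z^n$, and decides whether $h\in\gen{h_1,\ldots,h_k}$.
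\end{mainagain}
\begin{proof}
By Lemma~\ref{lem:input}, we must decide whether a tile $h$, which we may take to be non-trivial, lies in $K=H\cap\GZn$.
For $m\geq4$, let $B^{(m)}$ be the set of tiles that are products of at most $m$ elements of $T$.
These finite sets increase to $K$.

The normal closure $N\leq K$ of $B^{(m)}$ in $H$ contains all $f_j$ and all commutators of the $t_i$.
So every element of $H$ lies in a coset $t_1^{z_1}\cdots t_n^{z_n}N$, and it is a tile only if $z_1=\cdots=z_n=0$.
Thus $N=K$, which is the hypothesis of Theorem~\ref{thm:criterion} for $B=B^{(m)}$.

For any $\alpha$ and any non-trivial $b\in B$, only finitely many translates of $\supp(b)$ fit in the finite set $\{\beta\mid\beta\preceq\alpha\}$.
Hence Lemma~\ref{lem:conjugates} lets us list $S_{\preceq\alpha}$, and with it the finite groups $\gen{S_\alpha}$, $\gen{S_{\prec\alpha}}$ and $\gen{S_{\preceq\alpha}}$.
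So the condition of Theorem~\ref{thm:criterion} is decidable.

The algorithm tests this condition for $m=4,5,\ldots$ until it finds a standard basis, which happens by Lemma~\ref{lem:exists}.
It then lists $K_{\preceq\deg h}=\gen{S_{\preceq\deg h}}$ and checks whether $h$ is on the list.
\end{proof}

\section{Algorithms for shift-stable subgroups}\label{sec:stable}

We now derive Theorem~\ref{thm:stable} by running Section~\ref{sec:basis} on a smaller domain and with other orders.
Let $F$ be the given finite set of generators of $I$.
Let $D$ be $\N^n$ or $\N^{n-1}\times\Z$, and let $\prec$ now be any computable well-order of $D$ that satisfies Lemma~\ref{lem:order} for points of $D$.
Put
\[
K\coloneqq\gen{\li{\gamma}b\mid\gamma\in D,\ b\in F},
\qquad
H\coloneqq\{(f,\gamma)\mid f\in K,\ \gamma\in D\}.
\]
Define degrees, $S$ and standard bases as before, with all points ranging over $D$.
Here $H$ is only a monoid, but $K$ and $S$ are still closed under $f\mapsto\li{h}f$ for $h\in H$.

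\begin{proposition}\label{prop:stable}
One can compute a standard basis $B\supseteq F$ of $K$.
The sets $S_\alpha$ are finite and computable.
If the tiles of $B$ are supported in $[-r,r]^n$, then
\begin{equation}\label{eq:shifts}
S_\beta=\li{\beta-\alpha}(S_\alpha)\qquad\text{for all }\beta\in D,\text{ where }\alpha=\rho_{2r}(\beta).
\end{equation}
\end{proposition}
\begin{proof}
\textbf{Step 1.} We check that the results of Section~\ref{sec:basis} hold for finite sets $B$ with $F\subseteq B\subseteq K$.
If $\alpha\sqsubseteq\beta\in D$, then $\alpha$ and $\delta\coloneqq\beta-\alpha$ are in $D$.
So in each proof we may take $h$ to be the shift by $\delta$.
Membership of $h^{-1}$ in $H$ was used only once, in Lemma~\ref{lem:cube}, to show that $\li{-\delta}s\in S$ when $s\in S_\beta$ and $\alpha=\rho_{2r}(\beta)$.
We verify this directly, as in the proof of~\cite[Theorem~3.8]{Dong}.

The tile $s$ arises from some $\li{\gamma}b$ by successive conjugations with tiles $(\li{\gamma'}b')^{\pm1}$, where $b\in B$, $b'\in F$ and $\gamma,\gamma'\in D$.
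These conjugations do not change the support, so we may omit every conjugator whose support misses $\supp(s)$.
It suffices to show that $\gamma-\delta$ and all remaining $\gamma'-\delta$ lie in $D$.
We need only consider a coordinate $i$ in which $D$ has the factor $\N$ and $\delta_i>0$.
There $\beta_i=\delta_i+2r$, and the supports of $b$ and $b'$ have their $i$-th coordinates in $[0,r]$.
Hence $\gamma_i\geq\beta_i-r=\delta_i+r$ and $\gamma'_i\geq\gamma_i-r\geq\delta_i$, as required.
In particular, Lemma~\ref{lem:cube} gives~\eqref{eq:shifts}.
\smallskip

\textbf{Step 2.} To compute $S_\alpha$, list the finitely many $D$-shifts of tiles of $B$ that have degree $\alpha$.
Then close each under conjugation by the finitely many $D$-shifts of tiles of $F$ that meet its support.
It follows that $\gen{S_{\prec\alpha}}$, although possibly infinite, can be effectively enumerated.
The left side of~\eqref{eq:test} is finite, so whenever~\eqref{eq:test} holds we can confirm it in finite time.
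Run this test in parallel on all finite sets $B$ with $F\subseteq B\subseteq K$.
By Lemma~\ref{lem:exists} and Theorem~\ref{thm:criterion}, some $B$ passes, and any $B$ that passes is a standard basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
In each part we choose $D$ and $\prec$, apply Proposition~\ref{prop:stable}, and compute the finite set $B'\coloneqq\bigcup_{\alpha\in[0,2r]^n}S_\alpha$.
Note that $K=I$ when $D=\N^n$.
Note also that if $E$ is an initial segment of $(D,\prec)$, then the sets $S_\beta$, $\beta\in E$, generate the group of tiles of $K$ supported in $E$.

(i) Take $D=\N^n$ with the given monomial order.
A tile $f\in I$ of degree $\beta$ is a product of tiles of $S_{\preceq\beta}$ and their inverses.
Its leading term is the product of the leading terms of the factors of degree $\beta$.
By~\eqref{eq:shifts}, $S_\beta$ consists of shifts of tiles of $B'$, so $B'$ is the required set.

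(ii) Take $D=\N^n$ with the order of Section~\ref{sec:prelim}.
Then $I_{\preceq\beta}=\gen{S_{\preceq\beta}}$ is finite and computable for every $\beta$.

(iii) Take $D=\N^{n-1}\times\Z$.
Then $K=\bigcup_{j\in\N}\li{-j\varepsilon_n}I$, so $I:\varepsilon_n^\infty=K\cap\GNn$.
Order $D$ first by $\max(0,-\alpha_n)$ and then lexicographically.
This is a well-order, and the proof of Lemma~\ref{lem:order} applies with $\max(0,-\alpha_n)$ in place of $|\alpha|$.
Since $\N^n$ is an initial segment, \eqref{eq:shifts} shows that the $\N^n$-shifts of $B'$ generate $K\cap\GNn$.

(iv) Take $D=\N^n$ with the lexicographic order, and choose $r\geq d$.
Then $E=[0,d-1]\times\N^{n-1}$ is an initial segment, and $\beta-\rho_{2r}(\beta)\in\{0\}\times\N^{n-1}$ for $\beta\in E$.
By~\eqref{eq:shifts}, the tiles of $B'$ supported in $E$ form the required set.
\end{proof}

\section{Conclusion and future work}

We have decided Subgroup Membership in $G\wr\Z^n$ by finding a standard basis inside the given subgroup itself.
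Two questions arise from the proof.
\begin{enumerate}[nosep,label=(\arabic*)]
\item Lemma~\ref{lem:cube} and Theorem~\ref{thm:criterion} hold for every group $G$: finiteness enters only in Lemma~\ref{lem:exists} and in the computations.
Dong~\cite[Section~5]{Dong} proposes extending Theorem~\ref{thm:main} to virtually polycyclic $G$. Can those two parts be adapted to this and to larger classes?
\item As in~\cite{Dong}, termination rests on Dickson's lemma, and we have not bounded the running time.
How large is the least $m$ for which $B^{(m)}$ is a standard basis?
\end{enumerate}

\end{document}
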